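# Which Baths Are Universal for Thermal Operations?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We call a sequence of finite heat baths universal for a quantum system if its members implement every thermal operation with vanishing error. For every system with at least eight levels and every temperature $T\in(0,\infty]$ we determine all universal sequences. The thermal energy distribution of the bath must become invariant under shifts by the system's Bohr frequencies, and its typical degeneracy must diverge. These conditions are sufficient in all dimensions. Our proof of necessity is quantitative: at finite temperature, implementing certain thermal operations to accuracy $\varepsilon$ takes a degeneracy of $\exp(\Omega(\varepsilon^{-1/4}))$. Bounded degeneracy fails already for qutrits, which disproves a conjecture of vom Ende. We also prove, in Lipschitz form, his conjecture that the thermal operations are continuous in the temperature, find all points of continuity in the Hamiltonian, and answer his question on convexity.

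**Keywords:** thermal operations; quantum thermodynamics; density of states; dimension witness

## I. Introduction

Since the work of Janzing et al. [1], Horodecki and Oppenheim [2], and Brandão et al. [3], thermal operations have been the standard model of what can be done to a quantum system without spending work. One attaches a bath in its Gibbs state, applies an energy-conserving unitary, and discards the bath. The definition allows every bath Hamiltonian, which raises a basic question: what must a bath look like in order to do the job of all the others?

The traditional answer is a postulate. In [2] the degeneracy $d(x)$ of a typical bath energy $x$ is assumed to be large and to obey
$$d(x+\omega)\approx e^{\omega/T}d(x)\tag{1}$$
for the energy differences $\omega$ of the system; see [4] for the difficulties such assumptions cause for finite baths. Ćwikliński et al. [5] used baths of this type to obtain all qubit thermal operations. For qubits, however, (1) turned out to be superfluous, because a harmonic oscillator reaches all extreme points [6, 7].

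For general systems, vom Ende [8] showed that up to closure it suffices to use *resonant* baths, whose energy levels are all connected by Bohr frequencies of the system. This extends a lemma of Ding et al. [9]. It still leaves all resonant spectra with all degeneracies, and the bath may depend on the operation. The same article conjectures that degeneracies up to the system dimension suffice and that the set of thermal operations is continuous in the temperature. It also asks whether this set is convex before taking the closure.

More recently, Lie et al. [10] characterized thermal operations through equilibrium-preserving dilations, and Ćwikliński and Studziński [11] derived constraints on coherences that hold for all baths. For a fixed bath, Ćwikliński [12] found the optimal probability of transporting a state across one energy gap. There a non-degenerate ladder with $O(\log(1/\varepsilon))$ levels achieves error $\varepsilon$. To our knowledge, no necessary and sufficient condition for baths to produce all thermal operations has been given.

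We show that (1), suitably formulated, is such a condition for every system with at least eight levels. Sufficiency makes the reasoning of [2] quantitative at the level of channels. Necessity is our main contribution. Its proof adapts an idea from operator algebras, where linear relations among projections [13] are used to force large dimension [14, 15]. We use such relations to fix the *ratio* of the dimensions of two eigenspaces. Both the criterion and the resulting size bound have analogues in entanglement embezzlement [16, 17].

Section II introduces two numbers attached to a bath. Section III characterizes universality in terms of them (Theorem 2), and Section IV draws the consequences for degeneracies (Theorem 7). Section V treats continuity and convexity (Theorem 9 and Proposition 10). Longer proofs are in the appendices.

## II. Thermal Operations with a Fixed Bath: The Basics

Let $H_S=\sum_{j=1}^nE_j|j\rangle\langle j|$, let $T\in(0,\infty]$, and put $\beta=1/T$. The differences $E_j-E_i$ are the *Bohr frequencies*, and $\Gamma(H_S)$ is the additive group they generate.

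A *bath* $B$ is a Hermitian operator $H_B$ on a finite-dimensional space. For $x\in\mathbb R$ let $K_x=\ker(H_B-x)$, with projection $\Pi_x$ and dimension $d(x)\ge0$. Set
$$Z=\operatorname{tr}e^{-\beta H_B},\qquad\gamma=e^{-\beta H_B}/Z,\qquad p(x)=d(x)e^{-\beta x}/Z .$$
Subscripts indicate the bath where needed. We write $B\otimes C$ for two non-interacting baths taken together. The thermal operations with bath $B$ form the compact set
$$\mathsf{TO}_B=\big\{\operatorname{tr}_B\big(U(\,\cdot\otimes\gamma)U^*\big):U\text{ unitary},\ [U,H_S\otimes1+1\otimes H_B]=0\big\}.$$
Their union over all baths is $\mathsf{TO}=\mathsf{TO}(H_S,T)$. Distances between channels are measured in the induced trace norm $\|\cdot\|_{1\to1}$, and $\delta$ is the associated Hausdorff metric. Two channels have distance at most $2$.

Write $U=\sum_{i,j}|i\rangle\langle j|\otimes U_{ij}$ and $\varphi=\operatorname{tr}(\gamma\,\cdot)$. Energy conservation says that $U_{ij}$ maps $K_x$ into $K_{x+E_j-E_i}$. The entries of the resulting channel $\Phi$ are
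$$\Phi_{ij,kl}:=\langle i|\Phi(|j\rangle\langle l|)|k\rangle=\varphi(U_{kl}^*U_{ij}).\tag{2}$$
In particular they vanish unless $E_j-E_i=E_l-E_k$.

We call a sequence of baths $(B_k)$ **universal** for $(H_S,T)$ if
$$\delta\big(\mathsf{TO}_{B_k},\overline{\mathsf{TO}}\big)\to0 .$$
By compactness, this is equivalent to $\operatorname{dist}(\Phi,\mathsf{TO}_{B_k})\to0$ for all $\Phi$ in a dense subset of $\overline{\mathsf{TO}}$.

Universality will be governed by
$$\eta_\omega(B)=\frac12\sum_x|p(x+\omega)-p(x)|,\qquad\theta(B)=\sum_{x\in\sigma(H_B)}\frac{p(x)}{d(x)} .$$
The first number is a total variation distance, and it measures the thermally averaged violation of (1). The second is the mean inverse degeneracy.

**Lemma 1.** *Let $B,C$ be baths and let $D=\max_xd_B(x)$.*

*(i) We have $\eta_{-\omega}=\eta_\omega$, $\ \eta_{\omega+\omega'}\le\eta_\omega+\eta_{\omega'}$, and $\eta_\omega(B\otimes C)\le\eta_\omega(B)$.*

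*(ii) If $\beta,\omega>0$, then $\theta(B)\le m\,\eta_\omega(B)+e^{-m\beta\omega}$ for all $m\in\mathbb N$.*

*(iii) If $\beta,\omega>0$, then $\ln D\ge\beta\omega\,\big(\eta_\omega(B)^{-1}-1\big)-1$.*

The proof is in Appendix A.

## III. Universal Baths

The following is our main result.

**Theorem 2.** *Let $H_S$ be any $n$-level Hamiltonian, let $T\in(0,\infty]$, and let $(B_k)$ be a sequence of baths. Consider the statements:*

*(a) $(B_k)$ is universal for $(H_S,T)$.*

*(b) $\eta_\omega(B_k)\to0$ for every Bohr frequency $\omega$ of $H_S$, and $\theta(B_k)\to0$.*

*Then (b) implies (a) for every $n$, and (a) and (b) are equivalent for $n\ge8$. If $T<\infty$ and $H_S$ is not a multiple of the identity, the condition on $\theta$ can be omitted from (b).*

Levels are counted with multiplicity, and no assumption is made on their spacing. Each direction rests on a quantitative statement.

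**Proposition 3.** *Let $B,C$ be baths with $0\in\sigma(H_C)$. Every $\Phi\in\mathsf{TO}_C$ satisfies*
$$\operatorname{dist}(\Phi,\mathsf{TO}_B)\le2\sum_{c\in\sigma(H_C)}\eta_c(B)+2Z_C\,\theta(B).$$

The reason is that $C$ splits off from most of $B$ as a tensor factor when the right-hand side is small (Appendix B).

**Proposition 4.** *There is an absolute constant $c_0$ such that the following holds for all $H_S$ with $n\ge8$, all $T\in(0,\infty]$, and all $\varepsilon\in(0,1]$.*

*(i) For every Bohr frequency $\omega>0$ there is $\Phi\in\mathsf{TO}$ such that every bath with $\operatorname{dist}(\Phi,\mathsf{TO}_B)\le\varepsilon$ satisfies*
$$\eta_\omega(B)\le c_0\,e^{5\beta\omega/4}\,\varepsilon^{1/4}.$$

*(ii) There is $\Psi\in\mathsf{TO}$ such that every bath with $\operatorname{dist}(\Psi,\mathsf{TO}_B)\le\varepsilon$ satisfies $\theta(B)\le c_0\,\varepsilon^{1/3}$.*

Here is the idea behind (i). Two system levels exchange the energy $\omega$ with the bath in a way that embeds $K_{x-\omega}$ into $K_x$. The projection $P$ onto the image has relative rank $d(x-\omega)/d(x)$ in $K_x$. Preservation of the Gibbs state only says that this ratio equals $q=e^{-\beta\omega}$ *on average*. An oscillator achieves that average with ratio $0$ in its ground state and $1$ elsewhere.

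To exclude such fluctuations we use six further levels which exchange no energy. Their coherences force $P-q$ to be a sum of two operators that are nearly traceless in each typical eigenspace separately. The full proof is in Appendix C.

*Proof of Theorem 2.* Assume (b). Prop. 4(iv) of [8] states that the operations with a resonant bath $C$ are dense in $\overline{\mathsf{TO}}$. Resonance means that any two eigenvalues of $H_C$ are joined by a chain of eigenvalues whose successive differences are Bohr frequencies of $H_S$. After a shift of $H_C$ we thus have $0\in\sigma(H_C)\subset\Gamma(H_S)$. Lemma 1(i) gives $\eta_c(B_k)\to0$ for all $c\in\Gamma(H_S)$, so Proposition 3 yields (a).

Assume (a) and $n\ge8$. For each $\varepsilon$, the bounds of Proposition 4 hold for all but finitely many $B_k$, which gives (b). The last claim follows from Lemma 1(ii). ∎

**Remark 5.** Some restriction on $n$ is needed for necessity. Consider a qubit with gap $\omega>0$ at $T<\infty$. The proof of Thm. 10(ii) in [8] shows that the baths $\operatorname{diag}(0,\omega,\dots,k\omega)\otimes1_2$ are universal, yet they have $\eta_\omega\ge1-e^{-\beta\omega}$. For every $n$, however, (b) is equivalent to universality for $H_S\otimes1_m$ whenever $nm\ge8$.

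Theorem 2 replaces the family of all resonant baths by a single explicit sequence. It also identifies which other natural families will do.

**Corollary 6.** *(i) Let $n$ be arbitrary and let $C$ be a bath of dimension at least two. Then $(C^{\otimes k})_k$ is universal if and only if $\Gamma(H_S)\subseteq\Gamma(H_C)$. In particular, copies of the system are universal.*

*(ii) Let $n\ge8$, $T<\infty$, and $H_S\notin\mathbb R1$. Let $\mathfrak B$ be a family of baths. Assume that $\mathfrak B$ is closed under $\otimes$, or that all Bohr frequencies are integer multiples of one of them. Then $\bigcup_{B\in\mathfrak B}\mathsf{TO}_B$ is dense in $\overline{\mathsf{TO}}$ if and only if $\inf_{B\in\mathfrak B}\eta_\omega(B)=0$ for every Bohr frequency $\omega$.*

This is proved in Appendix B.

## IV. How Degenerate Must a Bath Be?

Section V of [8] conjectures that baths with $d(x)\le n$ suffice. In fact no bound suffices, even after taking the closure.

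**Theorem 7.** *Let $T<\infty$.*

*(i) Let $n\ge8$ and let $\omega>0$ be a Bohr frequency. For every $\varepsilon\in(0,1]$ there is a thermal operation such that every bath implementing it to accuracy $\varepsilon$ satisfies*
$$\max_xd(x)\ \ge\ \exp\big(c_0^{-1}\beta\omega\,e^{-5\beta\omega/4}\,\varepsilon^{-1/4}-\beta\omega-1\big).$$

*(ii) Let $n\ge3$ and suppose that $H_S$ has three levels with $E_1<E_2\le E_3$. There is $\Phi\in\overline{\mathsf{TO}}$ which, for every $D\in\mathbb N$, has positive distance from the union of all $\mathsf{TO}_B$ with $\max_xd(x)\le D$.*

Part (i) follows by inserting Proposition 4(i) into Lemma 1(iii). It should be compared with the logarithmic bath dimension that suffices for transport across one gap [12].

Part (ii) covers every non-degenerate qutrit at every finite temperature. Its proof, in Appendix D, extends the counting arguments of [6, 12] to two competing transitions.

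## V. Continuity and Convexity

Condition (1) suggests that a change of temperature can be compensated by a change of degeneracies. The next lemma does this and changes the system's Hamiltonian at the same time. For $H'=\operatorname{diag}(E'_j)$, let $\mathcal P_{H'}\Phi$ be the channel obtained from $\Phi$ by deleting all entries $\Phi_{ij,kl}$ with $E'_j-E'_i\ne E'_l-E'_k$. This is the average of $\Phi$ over the time evolution of $H'$.

**Lemma 8.** *Let $H=\operatorname{diag}(E_j)$, $H'=\operatorname{diag}(E_j')$, and $T,T'\in(0,\infty]$. Put $\lambda_j=\beta E_j-\beta'E_j'$ and $\varrho=\max_j\lambda_j-\min_j\lambda_j$. Every $\Phi\in\overline{\mathsf{TO}(H,T)}$ satisfies*
$$\operatorname{dist}\big(\mathcal P_{H'}\Phi,\overline{\mathsf{TO}(H',T')}\big)\le2(1-e^{-\varrho}).$$

Recall that the Bohr spectrum is *non-degenerate* if $E_j-E_i=E_l-E_k$ holds only when $(i,j)=(k,l)$, or when $i=j$ and $k=l$. Convergence of temperatures below means convergence of $\beta$.

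**Theorem 9.** *(i) With $\Delta=\max\sigma(H_S)-\min\sigma(H_S)$, all $T,T'\in(0,\infty]$ satisfy*
$$\delta\big(\overline{\mathsf{TO}(H_S,T)},\overline{\mathsf{TO}(H_S,T')}\big)\le2\Delta\,\Big|\frac1T-\frac1{T'}\Big| .$$

*(ii) The map $(H,T)\mapsto\overline{\mathsf{TO}(H,T)}$ is upper semicontinuous: if $(H_m,T_m)\to(H,T)$, then*
$$\sup_{\Phi\in\mathsf{TO}(H_m,T_m)}\operatorname{dist}\big(\Phi,\mathsf{TO}(H,T)\big)\to0 .$$

*(iii) This map is $\delta$-continuous at $(H,T)$ if and only if $H$ has non-degenerate Bohr spectrum.*

Part (i) proves Conjecture 8 of [8], and (ii) supplies the semicontinuity anticipated there. The "only if" in (iii) is due to [8], where it is worked out in two examples. Appendix E contains the proofs, including the general case of that direction.

Finally we turn to what happens without the closure.

**Proposition 10.** *(i) If $T<\infty$, then $\mathsf{TO}(H_S,T)$ is convex.*

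*(ii) If $n\ge3$, then $\mathsf{TO}(H_S,\infty)$ is not convex.*

*(iii) If $n\ge3$ and $T<\infty$, some thermal operation cannot be implemented exactly with any resonant bath.*

So the closure in Prop. 4(iv) of [8] cannot be dropped. For $H_S=0$, part (i) is contained in [10]. The rationality obstruction behind (ii) is known for factorizable channels [15]. The proof is in Appendix F.

## VI. Conclusion and Open Questions

For systems with at least eight levels, the exponential density of states usually postulated for a heat bath is necessary and sufficient for the bath to produce all thermal operations. The qubit, for which doubly degenerate ladders are enough, is therefore not representative. We also settled the questions of [8] on degeneracy, continuity and convexity. The following problems remain.

- We have not decided whether (a) implies (b) in Theorem 2 for $3\le n\le7$. In this range we only know, under the hypotheses of Theorem 7(ii), that the degeneracies must be unbounded.
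- We do not claim that the exponent $1/4$ in Theorem 7(i) is optimal. The bound in Proposition 3 depends on the bath being simulated, so it gives no uniform rate to compare with.
- Corollary 6(ii) needs its extra assumption because our witness tests one frequency at a time. Must every generating family contain baths that are nearly invariant under all Bohr frequencies at once?

## Appendix A: Proof of Lemma 1

(i) Total variation distance is a translation-invariant metric which does not increase under convolution, and $p_{B\otimes C}=p_B*p_C$.

(ii) If $x$ and $x-m\omega$ are both eigenvalues, then
$$\frac{p(x)}{d(x)}=\frac{e^{-\beta x}}Z\le e^{-m\beta\omega}p(x-m\omega).$$
Such $x$ contribute at most $e^{-m\beta\omega}$ to $\theta$. The remaining eigenvalues have total probability at most $\eta_{m\omega}\le m\eta_\omega$.

(iii) Split $\sigma(H_B)$ into maximal progressions $x_0,x_0+\omega,x_0+2\omega,\dots$, and let $\mu$ be the maximum of $p$ on one of them. Since $p(x_0-\omega)=0$, this progression contributes at least $\mu$ to $\eta_\omega=\sum_x(p(x)-p(x-\omega))_+$. Moreover $p(x_0+l\omega)\le De^{-l\beta\omega}p(x_0)$, so its total probability is at most
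$$\mu\sum_{l\ge0}\min\{1,De^{-l\beta\omega}\}\le\mu\Big(1+\int_0^\infty\min\{1,De^{-t\beta\omega}\}\,dt\Big)=\mu\Big(1+\frac{1+\ln D}{\beta\omega}\Big).$$
Summing over all progressions gives $1\le\eta_\omega\big(1+(1+\ln D)/(\beta\omega)\big)$. ∎

## Appendix B: Proofs of Proposition 3 and Corollary 6

*Proposition 3.* Quantities without subscript refer to $B$. Define a bath $R$ by the degeneracies
$$d_R(y)=\Big\lfloor Z_C^{-1}\min_{c\in\sigma(H_C)}d(y+c)e^{-\beta c}\Big\rfloor .$$
They vanish outside $\sigma(H_B)$ because $0\in\sigma(H_C)$. The degeneracy of $C\otimes R$ at energy $x$ is
$$\sum_cd_C(c)\,d_R(x-c)\le Z_C^{-1}\sum_cd_C(c)\,d(x)e^{-\beta c}=d(x).$$
Hence the Hamiltonian of $C\otimes R$ is unitarily equivalent to a direct summand of $H_B$, possibly of dimension zero. The Gibbs weight of this summand is
$$w=\frac{Z_CZ_R}Z\ge\sum_{y\in\sigma(H_B)}\Big(\min_cp(y+c)-\frac{Z_Ce^{-\beta y}}Z\Big)\ge1-\sum_c\eta_c(B)-Z_C\theta(B).$$
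The last step uses $\min_cp(y+c)\ge p(y)-\sum_c(p(y)-p(y+c))_+$.

Let $U$ implement $\Phi$ with the bath $C$. Apply $U\otimes1_R$ on the summand and the identity on its complement. This shows $w\Phi+(1-w)\operatorname{id}\in\mathsf{TO}_B$, and this channel is within $2(1-w)$ of $\Phi$. ∎

*Corollary 6.* (i) Let $x$ and $x+\omega$ be distinct eigenvalues of $H_C$. Then $p_C$ is a mixture in which the uniform distribution on $\{x,x+\omega\}$ has positive weight. The energy of $C^{\otimes k}$ is a sum of $k$ independent draws from $p_C$.

Condition on the number $m$ of draws from the uniform component. The energy then has an independent summand $\omega\cdot\mathrm{Bin}(m,\frac12)$. A shift by $\omega$ changes the law of this summand by $2^{-m}\binom m{\lfloor m/2\rfloor}$ in total variation. As $k\to\infty$ we have $m\to\infty$ in probability, so $\eta_\omega(C^{\otimes k})\to0$. By Lemma 1(i) this extends to all $\omega\in\Gamma(H_C)$.

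Furthermore, $C^{\otimes k}$ has at most $(k+1)^{\dim C}$ distinct energies, so
$$\theta(C^{\otimes k})\le(k+1)^{\dim C}\|\gamma_C\|_\infty^k\to0 .$$
Theorem 2 now gives the "if" part. Conversely, if $E_j-E_i\notin\Gamma(H_C)$, then $U_{ij}=0$ for all $k$. But swapping the system with a thermal copy of itself induces the transition $j\to i$ with positive probability.

(ii) Necessity follows from Proposition 4(i). For sufficiency, either assumption together with Lemma 1(i) provides a sequence in $\mathfrak B$ along which $\eta_\omega\to0$ for all Bohr frequencies simultaneously. Now apply Theorem 2. ∎

## Appendix C: Proof of Proposition 4

All constants hidden in $O(\cdot)$ are absolute. A *symmetry* is a Hermitian unitary.

For a bath $B$, let $\mathcal M$ be the algebra of operators commuting with $H_B$. It contains the diagonal blocks $U_{jj}$ of every energy-conserving unitary. The functionals $\tau_x=\operatorname{tr}(\Pi_x\,\cdot)/d(x)$ and $\varphi=\sum_xp(x)\tau_x$ are tracial states on $\mathcal M$. We read $p(x)\tau_x$ as $0$ when $d(x)=0$. With $\|X\|_2=\varphi(X^*X)^{1/2}$, two applications of Cauchy–Schwarz give
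$$\sum_xp(x)|\tau_x(XY)|\le\|X\|_2\|Y\|_2\qquad(X,Y\in\mathcal M).\tag{C1}$$

**Lemma 11.** *Let $X\in\mathcal M$, and let $s,v,r\in\mathcal M$ be unitary.*

*(a) There is a unitary $w\in\mathcal M$ with $\|X-w\|_2=\||X|-1\|_2$. If $X$ is a contraction, this is at most $(1-\|X\|_2^2)^{1/2}$.*

*(b) $\|s-s^*\|_2\le4\,\|1+\mathrm is-\sqrt2\,v\|_2$.*

*(c) $2\sum_xp(x)|\operatorname{Re}\tau_x(r-s)|\le\|s-s^*\|_2\,\|r-s\|_2+\|r-s\|_2^2$.*

*(d) There is a symmetry $\hat s\in\mathcal M$ with $\|s-\hat s\|_2\le\|s-s^*\|_2$.*

*Proof.* (a) Use the polar decomposition on each $K_x$, and $(1-t)^2\le1-t^2$ for $t\in[0,1]$.

(b) For $G=1+\mathrm is$ we have $\|G\|_\infty\le2$ and
$$\mathrm i(s-s^*)=G^*G-2=G^*(G-\sqrt2v)+(G-\sqrt2v)^*\sqrt2v .$$

(c) Put $g=r-s$. From $r^*r=1$ we get $s^*g+g^*s+g^*g=0$. Multiplying by $s$ from the left and applying $\tau_x$ gives
$$2\operatorname{Re}\tau_x(g)=\tau_x\big((1-s^2)g^*\big)-\tau_x(sg^*g).$$
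Now use (C1) and $\|1-s^2\|_2=\|s-s^*\|_2$.

(d) Move each eigenvalue $z$ of $s$ to a nearest point of $\{1,-1\}$. The displacement is at most $|z-\bar z|$. ∎

Part (c) is the key estimate. Near a symmetry, the real part of the trace of a unitary changes only to second order, and this holds in every eigenspace separately.

### Proof of (i)

Label the levels so that $E_2-E_1=\omega$, and put
$$q=e^{-\beta\omega},\qquad\kappa=(\varepsilon/q)^{1/2},\qquad\alpha=\kappa^{1/2}.$$
The claim is $q\,\eta_\omega(B)=O(\alpha)$. This is trivial if $\kappa>1$, so assume $\kappa\le1$. Then $\varepsilon\le\sqrt\varepsilon\le\kappa\le\alpha\le1$.

Let $M=\lceil8/\varepsilon\rceil$. Choose integers $1\le\nu\le N$ such that $t=\nu/N$ satisfies $|t-q|\le\varepsilon$ and $\frac12\le(q/t)^M\le2$.

**Step 1: Eight matrices.** For $j=0,\dots,N-1$ let $f(j)=(j-\frac{N-1}2)/N$. On $\mathbb C^N$ define
$$F_1=\operatorname{diag}\big(f((j-\nu)\bmod N)\big)_j,\qquad F_2=-\operatorname{diag}\big(f(j)\big)_j .$$
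Then $F_1+F_2=P-t$, where $P$ projects onto the first $\nu$ coordinates.

For $\mu=1,2$, the spectrum of $F_\mu$ is simple, symmetric about $0$, and contained in $[-\frac12,\frac12]$. Exchanging eigenvectors with opposite eigenvalues defines a symmetry $S_\mu$ that anticommutes with $F_\mu$. Thus $(S_\mu+\alpha F_\mu)^2=1+\alpha^2F_\mu^2$, and the matrices
$$V_\mu=\frac{1+\mathrm iS_\mu}{\sqrt2},\qquad R_\mu=(S_\mu+\alpha F_\mu)(1+\alpha^2F_\mu^2)^{-1/2}$$
are unitary, with $\|R_\mu-S_\mu-\alpha F_\mu\|_\infty\le\alpha^2/8$. Set
$$(A_1,\dots,A_8)=\big(1-\tfrac12P,\ \tfrac12S_1,\ 1,\ S_2,\ V_1,\ V_2,\ R_1,\ R_2\big).$$
Since $(2-q)A_3-2A_1=P-q$, these matrices satisfy
$$\begin{aligned}
&A_3+2\mathrm iA_2-\sqrt2A_5=0,\qquad A_3+\mathrm iA_4-\sqrt2A_6=0,\\
&\|A_7-2A_2\|_\infty\le\alpha,\qquad\|A_8-A_4\|_\infty\le\alpha,\\
&\big\|(A_7-2A_2)+(A_8-A_4)-\alpha\big((2-q)A_3-2A_1\big)\big\|_\infty\le\tfrac14\alpha^2+\alpha\varepsilon\le2\kappa .
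\end{aligned}\tag{C2}$$

**Step 2: The operation $\Phi$.** Take the bath $\bigoplus_{l=0}^M\mathbb C^N\otimes L_l$, where $\dim L_l=\nu^{M-l}N^l$ and the $l$-th summand has energy $l\omega$. The probability of that summand is proportional to $(q/t)^l$, so it is at most $2/(M+1)<\varepsilon/4$. The matrices of Step 1 act on the factor $\mathbb C^N$.

For $l<M$ we have $N\dim L_l=\nu\dim L_{l+1}$. Hence there is an isometry $W_l:\mathbb C^N\otimes L_l\to\mathbb C^N\otimes L_{l+1}$ with $W_lW_l^*=P$. The spaces $|1\rangle\otimes\mathbb C^N\otimes L_{l+1}$ and $|2\rangle\otimes\mathbb C^N\otimes L_l$ have the same total energy. On their direct sum let $U$ be the unitary
$$\begin{pmatrix}1-\frac12P&\frac{\sqrt3}2W_l\\[2pt]-\frac{\sqrt3}2S_1W_l^*&\frac12S_1\end{pmatrix}.$$
If the system is in level $j\in\{3,\dots,8\}$, let $U$ apply $A_j$ to the bath. On all remaining subspaces let $U$ be the identity. Then $U$ conserves energy, and we let $\Phi$ be its thermal operation.

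On the summands $1\le l\le M-1$ we have $U_{jj}=A_j$ for all $j\le8$, and $U_{12}^*U_{12}=\frac34$. By (2),
$$\big|\Phi_{jj,kk}-\tfrac1N\operatorname{tr}(A_k^*A_j)\big|\le\varepsilon\quad(j,k\le8),\qquad\Phi_{12,12}\ge\tfrac34-\varepsilon .$$

**Step 3: An arbitrary implementation.** Let a bath $B$ and an energy-conserving unitary $U'$ implement a channel within $\varepsilon$ of $\Phi$. From now on $\varphi,p,d,\mathcal M$ refer to $B$. Put $a_j=U'_{jj}$ and $X=U'_{12}$. By (2),
$$\big|\varphi(a_k^*a_j)-\tfrac1N\operatorname{tr}(A_k^*A_j)\big|\le2\varepsilon\quad(j,k\le8),\qquad\varphi(X^*X)\ge\tfrac34-2\varepsilon .\tag{C3}$$
Linear relations therefore carry over: for all $z\in\mathbb C^8$,
$$\Big\|\sum_jz_ja_j\Big\|_2\le\Big\|\sum_jz_jA_j\Big\|_\infty+\sqrt{2\varepsilon}\sum_j|z_j| .\tag{C4}$$

Let $Y=(1-X^*X)^{1/2}\in\mathcal M$. Unitarity of $U'$ gives $a_1a_1^*+XX^*\le1$ and $a_2^*a_2+X^*X\le1$. Since the square root is operator monotone,
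$$|a_1^*|\le(1-XX^*)^{1/2},\qquad|a_2|\le Y .$$
We have $\Pi_xX=X\Pi_{x-\omega}$, so $XX^*$ on $K_x$ and $X^*X$ on $K_{x-\omega}$ have the same non-zero eigenvalues, with multiplicities. For every contraction $c\in\mathcal M$ it follows that
$$\operatorname{Re}\operatorname{tr}(\Pi_xc^*a_1)\le\operatorname{tr}\big(\Pi_x(1-XX^*)^{1/2}\big)=d(x)-\operatorname{tr}\big(\Pi_{x-\omega}(1-Y)\big).$$
Multiplying by $e^{-\beta x}/Z$, we obtain for all $x\in\mathbb R$
$$q\,p(x-\omega)\,\tau_{x-\omega}(1-Y)\le p(x)\big(1-\operatorname{Re}\tau_x(c^*a_1)\big).\tag{C5}$$

**Step 4: $2a_2$ is almost unitary.** Sum (C5) over $x$ with $c=a_3$. By (C3),
$$q\,(1-\varphi(Y))\le\tfrac t2+2\varepsilon\le\tfrac q2+3\varepsilon ,$$
so $\varphi(Y)\ge\frac12-3\kappa^2$. Also $\varphi(Y^2)\le\frac14+2\varepsilon$ by (C3). Hence
$$\|Y-\tfrac12\|_2^2=\varphi(Y^2)-\varphi(Y)+\tfrac14\le5\kappa^2 .\tag{C6}$$
As $0\le|a_2|\le Y$ and $\varphi$ is tracial, $\varphi(Y|a_2|)\ge\varphi(|a_2|^2)$. Thus
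$$\|Y-|a_2|\|_2^2\le\varphi(Y^2)-\varphi(a_2^*a_2)\le4\varepsilon .$$
Together these give $\||2a_2|-1\|_2=O(\kappa)$.

The operators $a_3,\dots,a_8$ are contractions with $\|a_j\|_2^2\ge1-2\varepsilon$. By Lemma 11(a) there are unitaries $w_2,\dots,w_8\in\mathcal M$ with
$$\|2a_2-w_2\|_2=O(\kappa),\qquad\|a_j-w_j\|_2=O(\kappa)\quad(3\le j\le8).$$

**Step 5: The trace in each eigenspace.** Put
$$s_\mu=w_3^*w_{2\mu},\qquad v_\mu=w_3^*w_{4+\mu},\qquad r_\mu=w_3^*w_{6+\mu},\qquad b=w_3^*a_1 .$$
Apply (C4) to the relations (C2), replace $2a_2,a_3,\dots,a_8$ by $w_2,\dots,w_8$, and multiply by $w_3^*$. This gives
$$\|1+\mathrm is_\mu-\sqrt2v_\mu\|_2=O(\kappa),\qquad\|r_\mu-s_\mu\|_2=O(\alpha),$$
$$\big\|(r_1-s_1)+(r_2-s_2)-\alpha(2-q-2b)\big\|_2=O(\kappa).\tag{C7}$$
Lemma 11(b) yields $\|s_\mu-s_\mu^*\|_2=O(\kappa)$. Lemma 11(c) then yields
$$\sum_xp(x)|\operatorname{Re}\tau_x(r_\mu-s_\mu)|=O(\kappa\alpha+\alpha^2)=O(\kappa).$$
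Combining this with (C7) and (C1), and dividing by $\alpha$, we find
$$\sum_xp(x)\,\big|2-q-2\operatorname{Re}\tau_x(b)\big|=O(\kappa/\alpha)=O(\alpha).\tag{C8}$$

Finally, (C5) with $c=w_3$ implies
$$q\big(p(x-\omega)-p(x)\big)\le p(x)\big|2-q-2\operatorname{Re}\tau_x(b)\big|+2q\,p(x-\omega)\big|\tau_{x-\omega}(Y-\tfrac12)\big| .$$
Sum over those $x$ for which the left-hand side is positive. On the left we obtain $q\,\eta_\omega(B)$. On the right we obtain $O(\alpha)$, by (C8), (C6) and (C1). ∎

### Proof of (ii)

Let $N=\lceil\varepsilon^{-1/3}\rceil$. We need symmetries on $\mathbb C^N$ with
$$S_1+S_2+S_3+S_4=4/N .$$
Such relations are classified in [13], and here is a direct construction. The matrices $G=\operatorname{diag}(2-4j/N)_{j=0}^{N-1}$ and $4/N-G$ have the same spectrum. It consists of $2$, pairs $\pm2\cos\phi$, and possibly $0$. Each of the two matrices is therefore a sum of two symmetries, because $2=1+1$, $0=1-1$, and
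$$2\cos\phi\,\sigma_z=(\cos\phi\,\sigma_z+\sin\phi\,\sigma_x)+(\cos\phi\,\sigma_z-\sin\phi\,\sigma_x).$$

Put $V_\mu=(1+\mathrm iS_\mu)/\sqrt2$ and $(A_1,\dots,A_8)=(1,S_1,S_2,S_3,S_4,V_1,V_2,V_3)$, with $A_j=1$ for $j>8$. Let $\Psi$ be given by the bath $\mathbb C^N$ with zero Hamiltonian and $U=\sum_j|j\rangle\langle j|\otimes A_j$.

Suppose that $B$ and $U'$ implement $\Psi$ to accuracy $\varepsilon$. The first bound in (C3) holds for these $A_j$, and hence so does (C4). Replace each $U'_{jj}$ by a unitary $w_j$ using Lemma 11(a), and multiply by $w_1^*$. We obtain unitaries $s_1,\dots,s_4,v_1,v_2,v_3\in\mathcal M$ with
$$\|1+\mathrm is_\mu-\sqrt2v_\mu\|_2=O(\sqrt\varepsilon)\quad(\mu\le3),\qquad\Big\|\sum_\mu s_\mu-\frac4N\Big\|_2=O(\sqrt\varepsilon).$$
Lemma 11(b) gives $\|s_\mu-s_\mu^*\|_2=O(\sqrt\varepsilon)$ for $\mu\le3$, and the second relation extends this to $\mu=4$. By Lemma 11(d) there is a sum $Q$ of four symmetries in $\mathcal M$ with
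$$\sum_xp(x)\,|\tau_x(Q)-4/N|^2\le\|Q-4/N\|_2^2=O(\varepsilon).$$

The trace of a symmetry on $K_x$ is congruent to $d(x)$ modulo $2$, so $\operatorname{tr}(\Pi_xQ)$ is an even integer. If $1\le d(x)\le N/4$, then either $\tau_x(Q)=0$ or $|\tau_x(Q)|\ge8/N$. In both cases $|\tau_x(Q)-4/N|\ge4/N$. Such $x$ thus have total probability $O(N^2\varepsilon)$, and
$$\theta(B)\le4/N+O(N^2\varepsilon)=O(\varepsilon^{1/3}).\qquad∎$$

## Appendix D: Proof of Theorem 7(ii)

Put $a=E_2-E_1$, $b=E_3-E_1$, $q_a=e^{-\beta a}$ and $q_b=e^{-\beta b}$. Let $f(\Phi)=\Phi_{21,21}+\Phi_{31,31}$ be the probability of moving from level $1$ to level $2$ or $3$.

The blocks $U_{21},U_{31}$ together form a contraction from $K_x$ to $K_{x-a}\oplus K_{x-b}$. Its squared Hilbert–Schmidt norm is at most the smaller of the two dimensions. Swapping that many basis vectors in each total-energy eigenspace attains the bound. Hence
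$$f_B:=\max_{\mathsf{TO}_B}f=\frac1Z\sum_xe^{-\beta x}\min\{d(x),\,d(x-a)+d(x-b)\}=\sum_x\min\{p(x),\,q_ap(x-a)+q_bp(x-b)\}.$$
For $k$ copies of the system, $\eta_a$ and $\eta_b$ tend to zero as $k\to\infty$ (Appendix B), so $f_B\to\min\{1,q_a+q_b\}$. By compactness, some $\Phi\in\overline{\mathsf{TO}}$ attains this value. It remains to bound $f_B$ away from it, uniformly over baths with $d\le D$.

*Case $q_a+q_b\ge1$.* Let $J=\{x:d(x)>d(x-a)+d(x-b)\}$. Then $1-f_B\ge Z^{-1}\sum_{x\in J}e^{-\beta x}$. Starting from any eigenvalue, descend within the spectrum by steps $a$ or $b$ for as long as possible. The end point lies in $J$. Thus $\sigma(H_B)\subseteq J+a\mathbb N_0+b\mathbb N_0$, and
$$Z\le\frac D{(1-q_a)(1-q_b)}\sum_{x\in J}e^{-\beta x}.$$
It follows that $1-f_B\ge(1-q_a)(1-q_b)/D$.

*Case $q_a+q_b<1$.* Let $J=\{x:d(x)<d(x-a)+d(x-b)\}$. Then $q_a+q_b-f_B\ge Z^{-1}\sum_{x\in J}e^{-\beta x}$. Let $y$ be an eigenvalue, and suppose that none of the points $y+ia+jb$ with $0\le i,j\le D$ lies in $J$. Induction on $i+j$ gives $d(y+ia+jb)\ge\binom{i+j}i$, which exceeds $D$ for $i=j=D$. This is impossible, so every eigenvalue has the form $x-ia-jb$ with $x\in J$ and $0\le i,j\le D$. Therefore
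$$Z\le D(D+1)^2(q_aq_b)^{-D}\sum_{x\in J}e^{-\beta x},$$
and $q_a+q_b-f_B\ge(q_aq_b)^D/(D(D+1)^2)$. ∎

## Appendix E: Proofs of Lemma 8 and Theorem 9

*Lemma 8.* By continuity we may assume that $\Phi$ comes from a bath $B$ and a unitary $U$. We let a ladder absorb the new energy differences, as in [3, 18], and choose its degeneracies so that the old Gibbs weights are reproduced.

The group generated by the $E_j'$ is free abelian of finite rank. Let $F$ be a cube in this group, and put
$$F^\circ=\{y\in F:y+E_j'-E_i'\in F\text{ for all }i,j\}.$$
Then $|F^\circ|/|F|\to1$ as the cube grows. For large $L>0$ define a bath $B'$ as the direct sum of spaces
$$K_{x,y,m},\qquad x\in\sigma(H_B),\quad y\in F,\quad m\in\mathbb N,\quad1\le m\le Le^{\beta'y-\beta x},$$
where $K_{x,y,m}$ is a copy of $K_x$ and has energy $y$.

Give $|j\rangle\otimes K_{x,y,m}$ the label $(E,E',m)=(x+E_j,y+E_j',m)$. Call a label *admissible* if
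$$E'-E_i'\in F\text{ for all }i\qquad\text{and}\qquad m\le Le^{\beta'E'-\beta E+\min_i\lambda_i}.$$
For such a label, the summand $K_{E-E_i,E'-E_i',m}$ is present whenever $E-E_i\in\sigma(H_B)$. The subspaces carrying this label therefore add up to a full copy of the $E$-eigenspace of $H\otimes1+1\otimes H_B$. Let $U'$ act there as $U$, and as the identity for all other labels. Each label has a definite new total energy $E'$, so $U'$ defines an element of $\mathsf{TO}(H',T')$.

Call a summand *good* if $y\in F^\circ$ and $m\le Le^{\beta'y-\beta x-\varrho}$. All $n$ labels of a good summand are admissible. On it, $U'_{ij}$ acts as $U_{ij}$ and changes $y$ to $y+E_j'-E_i'$. The normalized trace of $(U'_{kl})^*U'_{ij}$ over this summand is thus $\operatorname{tr}(\Pi_xU_{kl}^*U_{ij})/d(x)$ if $E_j'-E_i'=E_l'-E_k'$, and zero otherwise.

The Gibbs state of $B'$ is a mixture of the maximally mixed states on the summands, with weights $d(x)e^{-\beta'y}/Z'$. As $L\to\infty$ we have $Z'/L\to Z|F|$. The total weight of the good summands with a given $x$ then tends to $w\,p(x)$, where $w=e^{-\varrho}|F^\circ|/|F|$. By (2), every limit point of our channels has the form $w\,\mathcal P_{H'}\Phi+(1-w)\Psi$ for some channel $\Psi$. It is within $2(1-w)$ of $\mathcal P_{H'}\Phi$. Letting the cube grow completes the proof. ∎

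*Theorem 9.* (i) For $H=H'=H_S$ we have $\mathcal P_{H'}\Phi=\Phi$ and $\varrho=\Delta|\beta-\beta'|$. Apply Lemma 8 in both directions.

(ii) It suffices to prove the claim along a subsequence of any given subsequence. Write $H_m=V_mD_mV_m^*$ with $D_m$ diagonal and sorted, and pass to a subsequence along which the unitaries $V_m$ converge. Conjugating the Hamiltonian by a unitary conjugates all its thermal operations. We may therefore assume that $H_m$ and $H$ are diagonal.

For large $m$, every equality between Bohr frequencies of $H_m$ also holds for $H$. Hence $\mathcal P_H\Phi=\Phi$ for all $\Phi\in\mathsf{TO}(H_m,T_m)$, and Lemma 8 applies with $\varrho\to0$.

(iii) Suppose that $H$ has non-degenerate Bohr spectrum, and reduce to diagonal Hamiltonians as before. Then $\mathcal P_{H_m}\Phi=\Phi$ for all $\Phi\in\mathsf{TO}(H,T)$, so Lemma 8 also controls the other half of the Hausdorff distance.

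Now suppose that the Bohr spectrum of the diagonal Hamiltonian $H$ is degenerate. Diagonal Hamiltonians with non-degenerate Bohr spectrum come arbitrarily close to $H$. For all of them, $\Phi_{ij,kl}=0$ unless $(i,j)=(k,l)$, or $i=j$ and $k=l$. So it suffices to find $\Phi\in\mathsf{TO}(H,T)$ with some other non-zero entry.

If $E_i=E_j$ for some $i\ne j$, a Hadamard gate on these two levels has $\Phi_{ij,ii}\ne0$. Otherwise $E_j-E_i=E_l-E_k=\omega>0$ for two different pairs $(i,j)$ and $(k,l)$. Take the bath $\operatorname{diag}(0,\omega)$ with basis $|g\rangle,|e\rangle$, and $U=e^{\mathrm it(J+J^*)}$ with
$$J=\big(|i\rangle\langle j|+|k\rangle\langle l|\big)\otimes|e\rangle\langle g| .$$
Then $\Phi_{ij,kl}=t^2p(0)+O(t^3)$, which is non-zero for small $t\ne0$. ∎

## Appendix F: Proof of Proposition 10

(i) Let $\Phi_1,\Phi_2$ come from $(H_{B_1},U_1)$ and $(H_{B_2},U_2)$. For $c\in\mathbb R$, the unitary $U_1\oplus U_2$ conserves energy for the bath $H_{B_1}\oplus(H_{B_2}+c)$. It implements
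$$\frac{Z_1\Phi_1+e^{-\beta c}Z_2\Phi_2}{Z_1+e^{-\beta c}Z_2}.$$
Since $\beta>0$, varying $c$ gives every proper convex combination.

(ii), (iii) Let $\zeta=e^{2\pi\mathrm i/3}$ and $W=\operatorname{diag}(1,\zeta,\zeta^2,1,\dots,1)$. For $\lambda\in[0,1]$ put
$$\Phi_\lambda=\lambda\,W(\cdot)W^*+(1-\lambda)\,W^*(\cdot)W .$$
This is a convex combination of two thermal operations. Suppose that $\Phi_\lambda\in\mathsf{TO}_B$, with unitary $U$.

By (2) and faithfulness of $\varphi$, the blocks $U_{11},U_{22},U_{33}$ are unitary and sum to zero. Hence $u=U_{11}^*U_{22}$ and $1+u$ are both unitary, so the spectrum of $u$ lies in $\{\zeta,\bar\zeta\}$. Let $m_x$ be the multiplicity of $\zeta$ on $K_x$. From $\varphi(u)=\lambda\zeta+(1-\lambda)\bar\zeta$ we get
$$\lambda=\frac{\sum_xm_xe^{-\beta x}}{\sum_xd(x)e^{-\beta x}} .$$

For $\beta=0$ this is rational, which proves (ii). For $\beta>0$ and resonant $B$, it lies in the countable field generated by the numbers $e^{-\beta(E_j-E_i)}$. But $\Phi_\lambda\in\mathsf{TO}$ for every $\lambda\in[0,1]$ by (i), which proves (iii). ∎
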